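# Lossless dragging of discrete solitons by moving linear defects and the exact critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical velocity for dragging solitons through the discrete nonlinear Schrödinger (DNLS) lattice of any dimension. We prove that a real, exponentially localized defect of a suitable fixed shape can carry a soliton forever, with no radiation, if and only if every component of its velocity is smaller than 2 in modulus. In two dimensions (2D), the critical speed is therefore 2 along an axis and $2\sqrt2$ along a diagonal. For small-amplitude solitons, the defect may differ from a broad Gaussian by less than any prescribed power of its inverse width. In the linear limit, the pure Gaussian moving along an axis carries no exact traveling mode. Routes with corners and circular routes admit lossless transfer at the same velocities if the defect need not be rigid or localized.

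## I. Introduction

DNLS equations describe waveguide arrays and Bose–Einstein condensates in deep optical lattices [1]. Their 2D solitons are easily pinned, so moving them requires an external agent. Following a related proposal for gap solitons [2], Brazhnyi and Malomed [3] used a moving attractive Gaussian defect. Their simulations showed almost lossless transfer at velocity 0.1 and substantial losses at 0.5. They concluded that dragging over indefinitely long distances is possible below a critical velocity. They related this velocity qualitatively to the group velocity but did not determine it, and they named the 3D case as a further challenge.

Related analytical results are mostly approximate or one-dimensional. Nonlinear adiabatic theorems [4] describe slow driving up to a small error. Broad free solitons in 1D are known to travel for long but finite times [5]. Longhi [6] derived the moving-frame equation for a well drifting through a 1D linear lattice, with its velocity-dependent effective mass, and argued that any drift turns bound states into decaying resonances. Radiationless pulses have been found in 1D by changing the nonlinearity [7]. Exact driving potentials can also be reconstructed from a prescribed evolution [8], but this does not by itself give a localized defect.

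The obstacle to exact transport is the resonance with phonons, which exists at every nonzero velocity. In 1D it involves finitely many wavenumbers, whereas in 2D it involves whole curves. For a quiescent, rapidly decaying defect on the square lattice, bound states inside the phonon band are in fact excluded away from thresholds [9].

Here we show that a moving defect can cancel all these resonances at once, for every velocity in the interior of the range of group velocities. The model and the results are stated in Sect. II. The proofs and the extension to curved routes are given in Sect. III, and Sect. IV is the conclusion.

## II. The model and stationary solutions

### A. The formulation

On the lattice $\mathbb Z^d$, $d\ge1$, we consider

$$i\dot u_n+\Delta u_n+V_n(t)u_n+\sigma|u_n|^2u_n=0,\tag{1}$$

where $\Delta u_n=\sum_j(u_{n+e_j}+u_{n-e_j}-2u_n)$, and $\sigma$ and $V_n(t)$ are real. The setting of Ref. [3] is $d=2$, $\sigma>0$. Solutions are continuous in $t$ with values in $\ell^2$. They obey

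$$\frac{d|u_n|^2}{dt}=\sum_j\big(J^j_{n-e_j}-J^j_n\big),\qquad J_n^j=2\,\mathrm{Im}(\bar u_nu_{n+e_j}),\tag{2}$$

so the norm $N=\sum|u_n|^2$ is conserved. A solution with $N>0$ is *carried without loss* along the route $r(t)$ if

$$\lim_{R\to\infty}\ \sup_{t\ge0}\sum_{|n-r(t)|>R}|u_n(t)|^2=0.\tag{3}$$

**Theorem 1.** *Let $\sigma\in\mathbb R$, $N>0$ and $c\in\mathbb R^d$.*

*(a) If $\max_j|c_j|<2$, there are continuous, exponentially decaying functions $V:\mathbb R^d\to\mathbb R$ and $U:\mathbb R^d\to\mathbb C$, and real $k,\omega$, such that*
$$u_n=U(n-ct)\,e^{i(k\cdot n-\omega t)}$$
*has norm $N$ and solves Eq. (1) with $V_n(t)=V(n-ct)$ for all $t$.*

*(b) If $\max_j|c_j|\ge2$, no solution is carried without loss along $r=ct$, for any real $V_n(t)$.*

For 2D motion at angle $\alpha$ to an axis, the critical speed is thus
$$c_{\rm cr}=\frac{2}{\max(|\cos\alpha|,|\sin\alpha|)}.$$

### B. Stationary solitons in the moving frame

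Fix $c_j=2\sin k_j$ with $|k_j|<\pi/2$. For small $h>0$, put $h_j=h/\sqrt{\cos k_j}$, $\tau_j=\tan k_j$ and $\omega=\sum_j(2-2\cos k_j)-h^2$. The substitution (cf. Ref. [6])

$$u_n=h\,e^{i(k\cdot n-\omega t)}\psi(X),\qquad V_n=h^2\mathcal V(X),\qquad X_j=h_j(n_j-c_jt)\tag{4}$$

turns Eq. (1) exactly into

$$A_h\psi=(\mathcal V+\sigma|\psi|^2)\psi,\tag{5}$$

$$A_h\psi=\psi-\sum_jh_j^{-2}\Big[\sum_\pm(1\pm i\tau_j)\psi(X\pm h_je_j)-2\psi-2i\tau_jh_j\partial_j\psi\Big].\tag{6}$$

The derivatives in Eq. (6) add up to a single derivative in the direction of motion. Taylor's formula gives

$$A_h\psi=\psi-\sum_j\int_{-1}^1(1-|s|)(1+i\tau_j\,\mathrm{sgn}\,s)\,\partial_j^2\psi(X+sh_je_j)\,ds.\tag{7}$$

Hence $A_h\psi$ is bounded by two derivatives of $\psi$, uniformly in $h$. With $A_0=1-\nabla^2$, the difference $(A_h-A_0)\psi$ is bounded by $Ch$ times third derivatives. On $e^{i\xi\cdot X}$, the operator $A_h$ acts as multiplication by

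$$p_h(\xi)=1+\sum_jh_j^{-2}\big[2-2\cos h_j\xi_j+2\tau_j(\sin h_j\xi_j-h_j\xi_j)\big].\tag{8}$$

This function is entire in $(h,\xi)$. For $c\ne0$ and $h>0$ it has real zeros, which are the resonant phonons.

Let $V_0$ be real and smooth, with $V_0$ and all its derivatives $O(e^{-2|X|})$. Let $\varphi>0$ be a solution, vanishing at infinity, of

$$(1-\nabla^2)\varphi=W_0\varphi,\qquad W_0=V_0+\sigma\varphi^2.\tag{9}$$

We use the following standard properties, with $\langle X\rangle=(1+X\cdot X)^{1/2}$:

$$\varphi\asymp\langle X\rangle^{-(d-1)/2}e^{-|X|},\qquad|\partial^\alpha\varphi|\le C_\alpha\varphi.\tag{10}$$

The first follows by comparison with $e^{-|X|/2}$ and then with $|X|^{-(d-1)/2}e^{-|X|}(1\pm|X|^{-1/2})$. The second follows from elliptic estimates. Since $\varphi>0$, the operator $H=1-\nabla^2-W_0$ is nonnegative and its kernel is spanned by $\varphi$.

We call $\varphi$ *regular* if the map

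$$(w,a)\mapsto\Big((H-2\sigma\varphi^2)w-aV_0\varphi,\ \int\varphi w\Big)\tag{11}$$

from real $H^2\times\mathbb R$ to real $L^2\times\mathbb R$ is onto.

The main example is $V_0=v\exp(-\sum_jX_j^2\cos k_j/\ell^2)$. On the lattice it is the isotropic Gaussian defect of Ref. [3], with strength $h^2v$ and width $\ell/h$. For a suitable $v>0$, the lowest eigenvalue of $-\nabla^2-V_0$ is $-1$. Small positive solutions of Eq. (9) bifurcate from this defect mode at nearby $v$ [10]. They are regular: after normalizing $\varphi$ in the two linear factors, the map (11) is invertible in the linear limit because $\int V_0\varphi^2>0$, and invertibility survives small perturbations.

**Theorem 2.** *For all sufficiently small $h$, Eq. (5) has a continuous solution $\psi$ with a continuous real potential $\mathcal V$ such that*
$$|\psi-\varphi|\le Che^{-|X|/2},\qquad|\mathcal V-V_0|\le Che^{-|X|}.$$
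*The soliton (4) has norm $h^2(h_1\cdots h_d)^{-1}\int\varphi^2$. If $\varphi$ is regular, then for every $M$ and all sufficiently small $h$ one can also arrange that*
$$|\mathcal V-(1+a)V_0|\le C_Mh^Me^{-|X|}\tag{12}$$
*with a constant $a=O(h)$.*

Theorem 1(a) follows from this. Apply Theorem 2 with $\sigma=0$ to obtain $A_h\psi=W\psi$ with $W$ real. For any $\sigma$ and $\lambda>0$, the function $\lambda\psi$ solves Eq. (5) with $\mathcal V=W-\sigma\lambda^2|\psi|^2$, and $\lambda$ fixes the norm. The difficulty thus lies in making $A_h\psi/\psi$ both real and localized.

## III. Moving solitons

### A. The upper bound on the velocity

We prove Theorem 1(b). By symmetry, assume that $c_1\ge2$ and that Eq. (3) holds with $r=ct$. Then
$$\sum_nJ_n^1=2N-D(t),\qquad D=\sum_n|u_{n+e_1}-iu_n|^2.$$

Choose $R$ so that the norm outside the ball $|n-ct|\le R$ never exceeds $N/10$, and take an integer $m>2R$. The triangle inequality, followed by restriction to that ball, gives
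$$m\sqrt D\ge\|u_{\cdot+me_1}-i^mu\|_{\ell^2}\ge\sqrt{0.9N}-\sqrt{0.1N}.$$
Hence $D\ge N/(4m^2)$ at all times.

Let $F(x)=L\tanh(x/L)$ and $I(t)=\sum_nF(n_1-c_1t)|u_n|^2$. Both $F'(x)$ and $F(x+1)-F(x)$ lie in $[0,1]$ and tend to 1 locally uniformly as $L\to\infty$. Equations (2) and (3) therefore yield
$$\dot I=(2-c_1)N-D(t)+o(1)\qquad(L\to\infty),$$
uniformly in $t$. For large fixed $L$ this forces $I\to-\infty$, contradicting $|I|\le LN$. ∎

### B. Tails of moving solitons in the uniform lattice

The true Green's function of $A_h$ radiates. We replace it by an approximate one that decays exponentially, has no zeros, and leaves an error decaying faster than the function itself.

For $X=R\theta$ with $|\theta|=1$, the Fourier transform in the directions normal to $\theta$ gives the Green's function of $A_0$ as
$$G_0(X)=(2\pi)^{1-d}\int_{\eta\perp\theta}e^{-R\langle\eta\rangle}\frac{d\eta}{2\langle\eta\rangle}.$$
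In particular, $e^RG_0$ is nonincreasing in $R$, and $G_0\asymp\varphi$ for $R\ge1$.

Consider the part $|\mathrm{Im}\,\zeta|\le5$ of the complex sphere $\zeta\cdot\zeta=1$. There $p_0(i\rho\zeta)=1-\rho^2$. By the implicit function theorem, $p_h(i\rho\zeta)=0$ has a root $\rho_h(\zeta)=1+O(h)$ that is holomorphic in $(h,\zeta)$. The evanescent waves $e^{-\rho_h(\zeta)\zeta\cdot X}$ are annihilated by $A_h$. Define

$$S_h(X)=(2\pi)^{1-d}\int_{\eta\perp\theta,\ |\eta|\le4}e^{-\rho_h(\zeta)\zeta\cdot X}\frac{d\eta}{2\langle\eta\rangle},\qquad\zeta=\langle\eta\rangle\theta+i\eta.\tag{13}$$

For $d=1$ these integrals mean evaluation at $\eta=0$, and the contour deformations below are not needed.

Take a smooth cutoff $0\le\chi\le1$, equal to 0 for $|X|\le1$ and to 1 for $|X|\ge2$. Put
$$Q=G_0-\chi S_0,\qquad G_h=Q+\chi S_h.$$
Then $0\le Q\le G_0$, and $Q=O(e^{-4|X|})$ at infinity.

**Lemma 1.** *There is a function $\beta_h(\theta)$, smooth in $(h,\theta)$ with $\beta_0=0$, such that, with $\gamma_h(X)=R\beta_h(\theta)$ and uniformly in $X\ne0$,*

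$$G_h=G_0\,e^{\gamma_h}\,[1+O(h)],\tag{14}$$

$$|A_h(\chi S_h)-A_0(\chi S_0)|\le Che^{-3|X|}.\tag{15}$$

*Proof.* The exponent in Eq. (13) is $-R\Theta_h(\eta)$, where $\Theta_h=\rho_h(\zeta)\langle\eta\rangle=\langle\eta\rangle+O(h)$ is holomorphic near the ball $|\eta|\le4$. It has a critical point $\eta_h=O(h)$ depending smoothly on $(h,\theta)$. Set $\beta_h=1-\Theta_h(\eta_h)$.

Translate the ball by $\eta_h$. Its boundary sweeps a set of measure $O(h)$ on which $\mathrm{Re}\,\Theta_h\ge4$. By Stokes' theorem, the integral changes by $O(he^{-4R})$. On the translated ball,
$$\Theta_h(\eta_h+\eta)-\Theta_h(\eta_h)=(\langle\eta\rangle-1)[1+O(h)].$$
Indeed, the left side and $\langle\eta\rangle-1\asymp|\eta|^2$ both vanish to second order at 0, and their Hessians differ by $O(h)$. The amplitude $1/\langle\eta\rangle$ changes by $O(h)$.

We will use the elementary bound

$$|e^{-x(1+\epsilon)}-e^{-x}|\le C|\epsilon|e^{-x/2}\qquad(x\ge0,\ |\epsilon|\le1/4).\tag{16}$$

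With $x=R(\langle\eta\rangle-1)$, it gives $S_h=e^{\gamma_h}[S_0+O(hG_0)]$ for $R\ge1$. Equation (14) now follows from
$$G_h-e^{\gamma_h}G_0=Q(1-e^{\gamma_h})+\chi(S_h-e^{\gamma_h}S_0).$$

For Eq. (15), observe that (13) is an integral over a disk $\Gamma_\theta$ in the complex sphere. The integrand is $e^{-\rho_h\zeta\cdot X}$ times a constant multiple of the rotation-invariant form $d\zeta_2\wedge\dots\wedge d\zeta_d/\zeta_1$. It is holomorphic of top degree, and hence closed.

Fix $X_0=R_0\theta_0$ with $R_0\ge10$, and let $|X-X_0|\le1$. Move $\Gamma_{\theta_0}$ to $\Gamma_\theta$ by the shortest rotation. By Stokes' theorem, $S_h(X)$ is the sum of two terms. The first is the integral over the fixed disk $\Gamma_{\theta_0}$, which $A_h$ annihilates. The second is an integral over the set swept by the boundary of the disk. On that set $\mathrm{Re}\,\zeta$ has length $\sqrt{17}$ and makes an angle below $0.11$ with $X$, so $\mathrm{Re}\,\zeta\cdot X\ge4|X|$.

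The second term is therefore $O(e^{-3|X|})$ together with its derivatives in $(h,X)$, and Eq. (7) gives (15) at $X_0$. For $R_0\le10$, Eq. (15) follows from smoothness. ∎

The soliton will be compared with the nowhere vanishing function
$$\Phi=\varphi\,e^{\chi\gamma_h}.$$
All derivatives of $\log\Phi$ of positive order are bounded, and they differ from those of $\log\varphi$ by $O(h)$.

Let $C^l$ denote functions with bounded continuous derivatives up to order $l$. Let $B^l$ be its weighted version, with norm
$$\|y\|_l=\max_{|\alpha|\le l}\sup_X e^{|X|}|\partial^\alpha y|.$$
For $\Omega\ge0$, put $\mu=\sqrt{1+\Omega}$ and $G_h^\Omega(X)=\mu^{d-2}G_{\mu h}(\mu X)$. Define operators $T_h^\Omega$ and $E_h^\Omega$ by

$$T_h^\Omega y=\Phi^{-1}\,G_h^\Omega*(\Phi y),\qquad(A_h+\Omega)(\Phi T_h^\Omega y)=\Phi\,(y+E_h^\Omega y).\tag{17}$$

At $h=0$ we have $\varphi T_0^\Omega y=(1+\Omega-\nabla^2)^{-1}(\varphi y)$. In particular, $T_0^0W_0=1$.

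**Lemma 2.** *Fix $l$ and $\Lambda$. For $0\le\Omega\le\Lambda$ and small $h$,*
$$\|T_0^\Omega y\|_{C^l}\le C\|y\|_l,\qquad\|(T_h^\Omega-T_0^\Omega)y\|_{C^l}\le Ch\|y\|_l,\qquad\|E_h^\Omega y\|_l\le Ch\|y\|_{l+3}.$$

*Proof.* Let $\kappa(X,Y)=G_0(X-Y)\varphi(Y)/\varphi(X)$. By Eq. (10), $\kappa$ is bounded for $|X-Y|\ge1$, and $\kappa\le CG_0(X-Y)$ otherwise. Thus

$$\sup_X\int\kappa(X,Y)e^{-|Y|/2}\,dY<\infty.\tag{18}$$

We have $G_0^\Omega(Z)\le Ce^{-(\mu-1)|Z|}G_0(Z)$ and $\gamma_{\mu h}(\mu Z)-\gamma_h(Z)=O(h(\mu-1)|Z|)$. Equations (14) and (16) then give
$$e^{-\gamma_h}G_h^\Omega=G_0^\Omega+O(hG_0).$$
Since $\gamma_h$ has Lipschitz constant $O(h)$,
$$\gamma_h(X-Y)+(\chi\gamma_h)(Y)-(\chi\gamma_h)(X)=O\big(h(1+|Y|)\big).$$
Consequently the kernel of $T_0^\Omega$ is $O(\kappa)$, and that of $T_h^\Omega-T_0^\Omega$ is $O(he^{|Y|/2}\kappa)$. With Eq. (18), this proves the first two bounds for $l=0$. For $l>0$, let the derivatives of the convolution fall on $\Phi y$ and use the properties of $\log\Phi$.

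For $\Omega=0$,
$$\Phi E_h^0y=Q*\big[(A_h-A_0)(\Phi y)\big]+\big[A_h(\chi S_h)-A_0(\chi S_0)\big]*(\Phi y).$$
A shift by $Y$ changes the weight $|\Phi|e^{-|X|}$ by at most a factor $Ce^{5|Y|/2}$. Hence Eqs. (7) and (15) give the third bound. The case $\Omega>0$ follows in the same way from the exact scaling identity
$$(A_h+\Omega)[F(\mu\,\cdot)]=\mu^2(A_{\mu h}F)(\mu\,\cdot),$$
because the rescaled kernels decay faster. ∎

### C. Dragging the soliton along a straight trajectory

The construction rests on a simple observation. We only have to cancel the imaginary part of $A_h\psi/\psi$. A real Fourier component of this function can be removed by correcting $\psi$ at either of the wave vectors $\pm\xi$. Since

$$p_h(\xi)+p_h(-\xi)=2+2\sum_jh_j^{-2}|e^{ih_j\xi_j}-1|^2\ge2,\tag{19}$$

the two are never resonant together.

**Function spaces.** Let $\mathfrak B$ consist of countable sums $\sum_\nu y_\nu(X)e^{i\xi_\nu\cdot X}$ with $\xi_\nu\in\mathbb R^d$. Its norm is the infimum of $\sum_\nu\|y_\nu\|_{d+1}$ over all such representations. This is a weighted space of Feichtinger's type [11]. Define $\mathfrak A$ likewise, with $C^{d+1}$ in place of $B^{d+1}$.

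Both spaces are complete, being quotients of $\ell^1$ sums, and both are invariant under conjugation. Multiplication is bounded on $\mathfrak A\times\mathfrak A\to\mathfrak A$ and on $\mathfrak A\times\mathfrak B\to\mathfrak B$. We need two further facts.

First, every $g\in\mathfrak B$ has a representation with

$$\sum_\nu\|y_\nu\|_{d+4}\le C\|g\|_{\mathfrak B}.\tag{20}$$

To see this, take $\vartheta\in C_c^\infty((-1,1)^d)$ with $\vartheta(0)=1$. The Fourier series of $Y\mapsto\vartheta(X-Y)y(Y)$, evaluated at $Y=X$, gives
$$y=\sum_{m\in\mathbb Z^d}y_me^{im\cdot X},\qquad y_m(X)=(2\pi)^{-d}\int\vartheta(X-Y)y(Y)e^{-im\cdot Y}dY.$$
Integration by parts yields $\|y_m\|_{d+4}\le C\langle m\rangle^{-d-1}\|y\|_{d+1}$, which is summable.

Second, consider the lattice sum
$$\Pi g(X)=h_1\cdots h_d\sum_ng(X_1+h_1n_1,\dots,X_d+h_dn_d).$$
Let $K$ run over the reciprocal lattice, $K_j\in2\pi\mathbb Z/h_j$. Poisson's formula gives $\Pi(ye^{i\xi\cdot X})=\sum_K\hat y(K-\xi)e^{iK\cdot X}$, where $|\hat y(\xi)|\le C\langle\xi\rangle^{-l}\|y\|_l$. Thus $\Pi:\mathfrak B\to\mathfrak A$ is bounded uniformly in $h$, and

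$$\Big\|\Pi y-\int y\Big\|_{\mathfrak A}\le Ch^l\|y\|_l\qquad(l\ge d+1).\tag{21}$$

**The equation to be solved.** We seek $\psi=\Phi f$ with $f$ close to 1. Let $\mathcal X_h$ be the closed subspace of pairs $z=(f,q)\in\mathfrak A\times\mathfrak B$ such that $A_h(\Phi f)=\Phi q$ in the sense of distributions. We solve

$$\mathcal F(z):=\mathrm{Im}\frac qf+\varphi^2\Big[\Pi\big(|\Phi f|^2\big)-\int\varphi^2\Big]=0,\qquad z\in\mathcal X_h.\tag{22}$$

The second term is an auxiliary gain or loss, which will turn out to vanish. This device is familiar from the continuation of orbits in conservative systems [12].

We have $|\Phi|^2-\varphi^2=O(h)$ in every $B^l$. Hence, within distance $O(h)$ of $(1,W_0)$ in $\mathfrak A\times\mathfrak B$, the derivative of $\mathcal F$ differs by $O(h)$ from
$$\mathcal L(f,q)=\mathrm{Im}(q-W_0f)+2\varphi^2\,\mathrm{Re}\,\Pi(\varphi^2f).$$

**Lemma 3.** *For each $l$, the operator*
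$$\mathcal M_\Omega y=y-W_0T_0^\Omega y+2i\varphi^2\int\varphi^2T_0^\Omega y$$
*is invertible on $B^l$, with inverse bounded uniformly for $0\le\Omega\le\Lambda$.*

*Proof.* The map $y\mapsto w=(1+\Omega-\nabla^2)^{-1}(\varphi y)$ is bounded from $B^l$ into functions that are $O(e^{-|X|/2})$ with $l+1$ derivatives. It is norm-continuous in $\Omega$ by the resolvent identity. The function $W_0/\varphi$ and its derivatives are $O(e^{-3|X|/4})$, so multiplication by it maps this space compactly into $B^l$. Thus $\mathcal M_\Omega$ is a continuous family of compact perturbations of the identity, and it suffices to prove injectivity.

If $\mathcal M_\Omega y=0$, then
$$(H+\Omega)w+2i\varphi^3\int\varphi w=0.$$
Multiplying by $\varphi$ and integrating gives $(\Omega+2i\int\varphi^4)\int\varphi w=0$. So $w\perp\varphi$ and $(H+\Omega)w=0$. Hence $w=0$ and $y=0$. ∎

**Lemma 4.** *There is $C_1$ such that, for all small $h$ and every real $g\in\mathfrak B$, some $z\in\mathcal X_h$ satisfies $\|z\|\le C_1\|g\|$ and $\|\mathcal Lz-g\|\le\frac12\|g\|$.*

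*Proof.* Apply Eq. (20) to $ig$. It suffices to treat one term $\mathrm{Im}(ye^{i\xi\cdot X})$ with $\|y\|_{d+4}=1$, obtaining a uniformly bounded $z$ and an arbitrarily small uniform error. The replacement $(y,\xi)\to(-\bar y,-\xi)$ leaves this term unchanged. Fix a large $\Lambda$.

*Case 1: $\max p_h(\pm\xi)>\Lambda$.* Choose the sign so that $p=p_h(\xi)\ge p_h(-\xi)$. Direct substitution in Eq. (6) gives
$$e^{-i\xi\cdot X}A_h(e^{i\xi\cdot X}F)=pF+(A_h-1)F-\sum_{j,\pm}(1\pm i\tau_j)\,\frac{e^{\pm ih_j\xi_j}-1}{h_j}\;\frac{F(X\pm h_je_j)-F(X)}{h_j}.$$
By Eq. (19), the first fraction has modulus at most $\sqrt p$.

Take $f=p^{-1}ye^{i\xi\cdot X}$ and $q=\Phi^{-1}A_h(\Phi f)$. With $F=\Phi y$, the identity shows that $q=ye^{i\xi\cdot X}+O(p^{-1/2})$ in $\mathfrak B$. Therefore $z=(f,q)$ is bounded and
$$\mathcal Lz=\mathrm{Im}(ye^{i\xi\cdot X})+O(\Lambda^{-1/2}),$$
with a constant independent of $h$ and $\Lambda$.

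*Case 2: $\max p_h(\pm\xi)\le\Lambda$.* Write $\xi=K+\xi'$ with $|h_j\xi'_j|\le\pi$. Equation (19) gives $|\xi'|\le\frac\pi2\sqrt\Lambda$. Moreover,
$$A_h(e^{iK\cdot X}F)=e^{iK\cdot X}(A_h+\Omega_K)F,\qquad\Omega_K=-2\sum_j\tau_jK_j/h_j.$$
Thus $p_h(\pm\xi)=p_h(\pm\xi')\pm\Omega_K$. For small $h$ we have $p_h(\pm\xi')>0$, so $|\Omega_K|\le\Lambda$.

Absorb $e^{i\xi'\cdot X}$ into $y$, which costs a factor depending only on $\Lambda$. Then choose the sign so that $\Omega=\Omega_K\ge0$. Put $\tilde y=\mathcal M_\Omega^{-1}y$ and
$$z=e^{iK\cdot X}\big(T_h^\Omega\tilde y,\ \tilde y+E_h^\Omega\tilde y\big).$$
This pair lies in $\mathcal X_h$ by Eq. (17). The factor $e^{iK\cdot X}$ commutes with $\Pi$. Lemmas 2 and 3 and Eq. (21) therefore give $\|z\|\le C_\Lambda$ and
$$\mathcal Lz=\mathrm{Im}\big(e^{iK\cdot X}\mathcal M_\Omega\tilde y\big)+O(C_\Lambda h)=\mathrm{Im}\big(ye^{iK\cdot X}\big)+O(C_\Lambda h).$$

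Choose first $\Lambda$ large and then $h$ small, and sum over the terms. ∎

No lower bound on $|\Omega_K|$ was used, so irrational directions of motion are included.

**Proof of the first part of Theorem 2.** Start from
$$z_0=(T_h^0W_0,\ W_0+E_h^0W_0)\in\mathcal X_h.$$
By Lemma 2 and Eq. (21), $z_0=(1,W_0)+O(h)$ and $\mathcal F(z_0)=O(h)$.

Obtain $z_{m+1}$ by adding to $z_m$ the pair that Lemma 4 provides for $g=-\mathcal F(z_m)$. While the iterates remain within $4C_1\|\mathcal F(z_0)\|$ of $z_0$,
$$\|\mathcal F(z_{m+1})\|\le\big(\tfrac12+Ch\big)\|\mathcal F(z_m)\|\le\tfrac34\|\mathcal F(z_m)\|.$$
By induction they do remain there, and they converge to a solution $(f,q)$ of Eq. (22). This is Graves' iteration [13].

Put $\psi=\Phi f$ and $W=q/f$. Then $\psi$ has no zeros, $A_h\psi=W\psi$, and $|W-W_0|\le Che^{-|X|}$. By Eq. (6), the derivative of $\psi$ in the direction of motion is continuous and decays exponentially.

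It remains to show that $W$ is real. Insert any translate of $\psi$ into Eq. (4). The result is a classical solution of $i\dot u+\Delta u+h^2Wu=0$, and hence
$$\frac d{dt}\sum_n|u_n|^2=-2h^2\sum_n(\mathrm{Im}\,W)|u_n|^2.$$
The periodic function $\delta=\Pi|\psi|^2-\int\varphi^2$ takes the same value $\delta(t)$ at all sites, and Eq. (22) says that $\mathrm{Im}\,W=-\varphi^2\delta$. Therefore
$$\dot\delta=2h^2\,\Pi(\varphi^2|\psi|^2)\,\delta.$$
The coefficient is a positive continuous periodic function of $X$, so it has a positive lower bound. Since $\delta$ is bounded, $\delta(t)\equiv0$. The translate was arbitrary, so $\delta$ vanishes everywhere.

Thus $W$ is real and the norm has the stated value. Finally,
$$|\psi-\varphi|\le Ch(1+|X|)e^{Ch|X|}\varphi,$$
which gives the required bounds for $\psi$ and for $\mathcal V=W-\sigma|\psi|^2$. ∎

### D. Comparison with the Gaussian defect

**Proof of Eq. (12).** We improve the starting point of the iteration. For $(y,a)\in B^l\times\mathbb R$, put $f=T_h^0y$, $q=y+E_h^0y$ and
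$$\mathcal N(y,a)=\frac qf-(1+a)V_0-\sigma|\Phi f|^2+i\varphi^2\int\big(|\Phi f|^2-\varphi^2\big).$$
By Lemma 2, $\mathcal N(W_0,0)=O(h)$ in every $B^l$. Within distance $O(h)$ of $(W_0,0)$, the derivative of $\mathcal N:B^l\times\mathbb R\to B^{l-3}$ differs by $O(h)$ from the operator $\mathcal J$ defined by
$$\varphi\,\mathcal J(y,a)=(H-2\sigma\varphi^2)w_1-aV_0\varphi+i\Big(Hw_2+2\varphi^3\int\varphi w_1\Big),$$
where $w=w_1+iw_2=\varphi T_0^0y$.

The operator $\mathcal J$ maps $B^l\times\mathbb R$ onto $B^l$. Given $g_1+ig_2\in B^l$, regularity lets us solve the real part of the equation with the prescribed value
$$\int\varphi w_1=\frac{\int\varphi^2g_2}{2\int\varphi^4}.$$
The right side of the equation for $Hw_2$ is then orthogonal to $\varphi$, so that equation is solvable too. Elliptic regularity gives $w\in C^l$. Writing the equations as $w=G_0*(\cdots)$ shows that $w=O(e^{-|X|/2})$ with $l$ derivatives. The same equations then give $y=\varphi^{-1}(1-\nabla^2)w\in B^l$.

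If $\mathcal N=O(h^m)$ in $B^l$, the open mapping theorem provides a correction of size $O(h^m)$ whose image under $\mathcal J$ is $-\mathcal N$. The new residual is $O(h^{m+1})$ in $B^{l-3}$. Starting with $l$ large, we reach $\mathcal N=O(h^M)$ in finitely many steps.

By Eq. (21), the corresponding pair $(f,q)\in\mathcal X_h$ has $\mathcal F=\mathrm{Im}\,\mathcal N+O(h^M)=O(h^M)$. The iteration of Sect. III C, started at this pair, moves it by only $O(h^M)$. Hence $\mathcal V-(1+a)V_0=\mathrm{Re}\,\mathcal N+O(h^M)=O(h^M)$ in $\mathfrak B$. ∎

The small correction cannot in general be dropped. The next proof adapts the analytic-continuation argument used for quiescent defects [9].

**Proposition 1.** *Let $d=2$ and $c_1\ne0$. Suppose that $u_{n,m}=e^{-i\omega t}U_m(n-c_1t)$ is a finite-norm solution with a defect $V_m(n-c_1t)$. If $W_m=V_m+\sigma|U_m|^2$ satisfies $|W_m(x)|\le C_be^{-b(|x|+|m|)}$ for every $b$, then $u=0$.*

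In particular, for $\sigma=0$, no Gaussian or compactly supported defect carries an exact traveling mode along an axis, however slowly it moves.

*Proof.* Averaging the norm over time gives $\sum_m\|U_m\|_{L^2}^2<\infty$. With $F_m=W_mU_m$, the Fourier transform in $x$ yields
$$\hat U_{m+1}+\hat U_{m-1}+P(\xi)\hat U_m=-\hat F_m,\qquad P=\omega-4+c_1\xi+2\cos\xi.$$
Let $\lambda+\lambda^{-1}=-P$ with $|\lambda|\ge1$. The sums $s_j=\lambda^{j-1}+\lambda^{j-3}+\dots+\lambda^{1-j}$ are polynomials in $P$. The sequences
$$Y_m^\pm=-\sum_{j\ge1}s_j\hat F_{m\pm j}$$
solve the recurrence, are entire in $\xi$, and decay rapidly as $m\to\pm\infty$, respectively.

Since $c_1\ne0$, there is an interval on which $|P|<2$. There no nonzero homogeneous solution decays at either end, so $Y^+=\hat U=Y^-$ almost everywhere on it. By analyticity $Y^+=Y^-$ for all $\xi$. This solution is square summable, and therefore equals $\hat U$ for almost every real $\xi$.

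Fix $L\ge2$. If $|\lambda|\le L$, then $|s_j|\le2L^{j-1}$. If $|\lambda|>L$, use instead the decaying Green's function of the recurrence, whose modulus is $|\lambda|^{-|j|}/|\lambda-\lambda^{-1}|\le2L^{j-1}$ for all $j\in\mathbb Z$. In both cases $|\hat U_m|\le2\sum_{j\in\mathbb Z}L^{j-1}|\hat F_{m+j}|$. Consequently
$$Z:=\sup_mL^m\|U_m\|_{L^2}\le\frac2L\sum_mL^m\|F_m\|_{L^2}\le\frac{2Z}{L}\sum_m\|W_m\|_\infty.$$
The middle expression is finite by the decay of $W$. Taking $L$ large gives $Z=0$. ∎

### E. Dragging the soliton along curved and closed trajectories

For general routes we allow the defect to change its shape, and we use the inverse method of Masuda and Rice [8] with an explicit profile.

**Proposition 2.** *Let $r(t)$ be Lipschitz with $|\dot r_j|\le c_*<2$. For any $N>0$, some real potential carries an exponentially localized solution $w$ of norm $N$ along $r$ without loss. A defect confined to distance $R$ from $r(t)$ gives a solution with $\|u(t)-w(t)\|_{\ell^2}\le Cte^{-bR/2}$, where $b,C>0$ do not depend on $R$.*

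*Proof.* Smoothing $r$ over unit time preserves the velocity bound and changes the route by a bounded amount. We may therefore assume that $r$ is smooth and $\ddot r$ is bounded. Choose $b>0$ with $c_*b\coth b<2$.

In one dimension, put $x=n-r(t)$ and $w_n=\sqrt{\varrho_n}\,e^{i\phi_n}$, where
$$\varrho_n=\tanh b(x+\tfrac12)-\tanh b(x-\tfrac12),$$
$$\sin(\phi_{n+1}-\phi_n)=\frac{b\,\dot r}{2\sinh b}\sqrt{1+\sinh^2b\ \mathrm{sech}^2\,b(x+\tfrac12)}.$$
The right side has modulus at most $\frac12c_*b\coth b<1$. The current is $J_n=b\dot r\,\mathrm{sech}^2\,b(x+\frac12)$, so Eq. (2) holds identically. This means that $W_n=-(i\dot w_n+\Delta w_n)/w_n$ is real. Fixing the common phase by $\sum\varrho_n\dot\phi_n=0$ gives $|W_n|\le C(1+|x|)$.

In $d$ dimensions, multiply $d$ such solutions, normalize the product, and add their potentials. Then $V=W-\sigma|w|^2$ proves the first claim.

For the second, let $\chi_n(t)$ be a continuous cutoff, equal to 1 for $|n-r|\le R-1$ and to 0 for $|n-r|\ge R$. Solve
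$$i\dot u+\Delta u+\big[\chi W+\sigma(1-\chi)|u|^2\big]u=0,\qquad u(0)=w(0).$$
This is Eq. (1) with the defect $V=\chi(W-\sigma|u|^2)$, which can be computed in advance. The difference $u-w$ obeys a linear equation with a real potential and the source $(1-\chi)(W-\sigma|u|^2)w$. The source has $\ell^2$ norm $O(e^{-bR/2})$, and unitarity gives the estimate. ∎

## IV. Conclusion

We have shown that the nearly lossless slow dragging observed in Ref. [3] can be made exactly lossless, over infinite distances, by a rigid and exponentially localized defect. The admissible velocities form precisely the open cube $|c_j|<2$, in every dimension, including 3D. For small-amplitude solitons, the defect agrees with a broad Gaussian to any prescribed order in its inverse width. Along squares, rhombi and circles with velocity components bounded below 2, a deformable defect of radius $O(\log(T/\epsilon))$ keeps the error below $\epsilon$ for a time $T$.

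These defects are adapted to the velocity, and the soliton is launched with the matching phase gradient. The results therefore do not conflict with the losses found in Ref. [3] for a narrow Gaussian set in motion abruptly. For $\sigma=0$, the dragged modes are stable in $\ell^2$ for all time, by unitarity. Their long-time stability for $\sigma\ne0$, and their collisions, are not addressed here.

## References

[1] P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation* (Springer, 2009).

[2] V. A. Brazhnyi, V. V. Konotop, and V. M. Pérez-García, Phys. Rev. Lett. **96**, 060403 (2006).

[3] V. A. Brazhnyi and B. A. Malomed, *Dragging two-dimensional discrete solitons by moving linear defects*, arXiv:1107.0637.

[4] Z. Gang and P. Grech, arXiv:1508.02351; C. Fermanian Kammerer and A. Joye, arXiv:1906.11069; S. Bachmann and S. Schraven, arXiv:2611.02231.

[5] J. Bernier and E. Faou, arXiv:1805.03578.

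[6] S. Longhi, arXiv:1712.06886; arXiv:2404.03993.

[7] S. Flach, Y. Zolotaryuk, and K. Kladko, Phys. Rev. E **59**, 6105 (1999); T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis, and J. Cuevas, Phys. Rev. Lett. **97**, 124101 (2006).

[8] S. Masuda and S. A. Rice, arXiv:1311.2027.

[9] H. Isozaki and H. Morioka, Inverse Probl. Imaging **8**, 475 (2014); S. Ganguly and W. Liu, arXiv:2609.15908. For the analytic-continuation method, see also P. Kuchment and B. Vainberg, Commun. Partial Differ. Equ. **25**, 1809 (2000).

[10] H. A. Rose and M. I. Weinstein, Physica D **30**, 207 (1988).

[11] H. G. Feichtinger, Monatsh. Math. **92**, 269 (1981).

[12] F. J. Muñoz-Almaraz, E. Freire, J. Galán, E. Doedel, and A. Vanderbauwhede, Physica D **181**, 1 (2003).

[13] L. M. Graves, Duke Math. J. **17**, 111 (1950).
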